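\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}

\title[Lefschetz properties via Gordan--Noether lines]{The strong Lefschetz property for four quadrics and an arbitrary form, via Gordan--Noether lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bricalli, Favale and Pirola proved that, in characteristic $0$, Artinian complete intersections of five quadrics have the strong Lefschetz property. We show that one of the quadrics can be replaced by a form of any degree, with no generality or reducedness assumption. This follows from a result in arbitrary codimension, obtained by extending the Gorenstein--Gordan--Noether identity to negative exponents and estimating poles along the lines that it produces. We also find the exact range of characteristics for the Gordan--Noether theorem. All standard Artinian Gorenstein algebras of codimension at most $4$ and socle degree $N\geq3$ have the strong Lefschetz property in degree $1$ in characteristic $p>0$ if and only if $p\geq N$.
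\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Gordan and Noether \cite{GN}, in characteristic $0$ a form in at most four variables with vanishing Hessian defines a cone. Bricalli, Favale and Pirola \cite{BFP} recovered this result from the Lefschetz properties of standard Artinian Gorenstein algebras (SAGAs). A SAGA $R=\bigoplus_{i=0}^NR^i$ has the strong Lefschetz property in degree $i\leq N/2$, or $SLP_i$, if $x^{N-2i}:R^i\to R^{N-i}$ is bijective for general $x\in R^1$. It has the $SLP$ if this happens for all such $i$. With the same tools, they proved that every Artinian complete intersection of five quadrics has the $SLP$ \cite[Theorem C]{BFP}. Our first result removes the restriction on one of the degrees, so that the socle degree is no longer bounded.

\begin{thA}
Let $\bK$ be a field of characteristic $0$. Let $q_0,\dots,q_3,f$ be a regular sequence in $\bK[x_0,\dots,x_4]$, where the $q_i$ are quadrics and $f$ is a form of any degree. Then $\bK[x_0,\dots,x_4]/(q_0,\dots,q_3,f)$ has the strong Lefschetz property.
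\end{thA}

Conjecturally, all Artinian complete intersections in characteristic $0$ have the $SLP$ \cite[Conjecture 3.46]{bookLef}. This is known in codimension $2$, and the weak Lefschetz property ($WLP$) is known in codimension $3$ \cite{HMNW}. The $WLP$ for five quadrics is due to Alzati and Re \cite{AR}, and $SLP_1$ for six quadrics to Bricalli and Favale \cite{BF}. The property $SLP_1$ also holds when the Macaulay dual form is smooth \cite{DIN}. For generators of equal degree $d$, a general linear form acts injectively up to degree about $3d/2$ \cite{BMMN}. When one generator has large degree, the $WLP$ was obtained by Watanabe \cite{Wa} in codimension $3$ and by Migliore and Mir\'o-Roig \cite{MM} in general.

Theorem A is a case of a statement in any codimension. Consider an Artinian complete intersection
$$R=\bK[x_0,\dots,x_n]/(f_0,\dots,f_n),\qquad d_i=\deg f_i,\qquad 2\leq d_0\leq\dots\leq d_n,$$
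with $n\geq 1$. Put $s=\sum_{i<n}(d_i-1)$, so that the socle degree is $N=s+d_n-1$. We will use the condition
\begin{equation}\tag{$\star$}
\sum_{i<n}(d_{n-1}-d_i)<d_{n-1}.
\end{equation}
It does not involve $d_n$, and it holds whenever all the degrees but one are equal.

\begin{thB}
Assume characteristic $0$ and $(\star)$. Let $k\geq1$ and $2i+k\leq N$. For general $x\in R^1$, the map $x^k:R^i\to R^{i+k}$ is injective if
$$i+k\leq d_n+1\qquad\mbox{or}\qquad i\leq1.$$
In particular, $R$ has $SLP_i$ for all $i\geq s-2$ and for $i\leq1$, and it has the $WLP$ if $d_n\geq s-3$.
\end{thB}

In small codimension the hypothesis can be dropped for all these maps but one.

\begin{thC}
In characteristic $0$ and codimension $n+1\leq5$, the injectivity statement of Theorem B holds without $(\star)$, except possibly for $(i,k)=(d_n,1)$. In particular, every Artinian complete intersection of codimension $5$ has $SLP_1$.
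\end{thC}

Let us describe the method. An element of the kernel of $x^k$ gives a relation $x^ku=f_nw$ modulo $f_0,\dots,f_{n-1}$. If $u$ is linear, we are dealing with a polynomial with vanishing Hessian, as in \cite{BFP}. If $w$ is linear, Cayley--Bacharach duality leads to the same equations with a \emph{negative} exponent. In both cases the ker-coker principle of \cite{BFP} gives a family of lines covering $\bP(R^1)$. At a focus of this family we bound an order of nilpotency in two ways. The upper bound comes from the degeneracy of the family, the lower bound comes from the annihilator estimate of \cite[Proposition 4.1]{BFP}, and the two are incompatible. Foci of families of lines are classical. Measuring a family of arcs by the order of its Jacobian is an idea familiar from the theory of arc spaces \cite{DL}.

We do not prove the general conjecture. The method does not reach relations in which both $u$ and $w$ have degree at least $2$. In particular, it leaves open $SLP_2$ for six quadrics.

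\medskip

Our last result extends \cite[Theorems A and B]{BFP} to the optimal range of characteristics.

\begin{thD}
Let $\bK$ be algebraically closed of characteristic $p>0$, and let $N\geq3$.
\begin{enumerate}
\item[(a)] All SAGAs of codimension at most $4$ and socle degree $N$ have $SLP_1$ if and only if $p\geq N$.
\item[(b)] All forms of degree $N$ in at most four variables with vanishing Hessian define cones if and only if $p>N$.
\end{enumerate}
\end{thD}

Section \ref{SEC:1} contains notation and preliminary facts. The main estimate is proved in Section \ref{SEC:2} and is applied to Theorems A and B in Section \ref{SEC:3}. Sections \ref{SEC:4} and \ref{SEC:5} contain the proofs of Theorems C and D.

\section{Complete intersections and duality}
\label{SEC:1}

Until Section \ref{SEC:5}, the field $\bK$ has characteristic $0$. We may and do assume that it is algebraically closed. We keep the notation of the introduction and set
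$$S=\bK[x_0,\dots,x_n],\quad V=S^1,\quad B=S/(f_0,\dots,f_{n-1}),\quad f=f_n,\quad d=d_{n-1}.$$
Thus $R=B/(f)$, and $B$ is the coordinate ring of a finite, possibly non-reduced, scheme $Z\subset\bP^n$. Fix a nonzerodivisor $\ell\in V$ of $B$ and put $Q=B[\ell^{-1}]\supset B$. Then $Q^0=H^0(\cO_Z)$, and homogeneous nonzerodivisors of $B$ are units of $Q$.

The quotient $Q/B$ is the first local cohomology module of $B$, and $\omega_B=B(s-1)$. Hence graded local duality \cite[Section 3.6]{BH} gives a linear form $\rho:Q^{s-1}\to\bK$ such that
\begin{equation}
\label{EQ:CB}
B^j=\{q\in Q^j\,|\,\rho(qB^{s-1-j})=0\}\qquad\mbox{for all }j\in\mathbb Z.
\end{equation}
This is the Cayley--Bacharach duality. In particular, $\rho(B^{s-1})=0$ and $B^j=Q^j$ for $j\geq s$. Moreover, $\rho$ induces perfect pairings $Q^j\times Q^{s-1-j}\to\bK$.

Let $\bL$ be an algebraic closure of $\bK(\xi_0,\dots,\xi_n)$. A subscript $\bL$ denotes extension of scalars. From now on
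$$x=\xi_0x_0+\dots+\xi_nx_n\in V_\bL$$
is the generic linear form. It is a unit of $Q_\bL$, and it suffices to prove our injectivity statements for it. For $v=\sum v_ix_i\in V_\bL$, the derivation $\partial_v=\sum v_i\,\partial/\partial\xi_i$ extends uniquely to $\bL$. It acts coefficientwise on $Q_\bL$ and on $R_\bL$, and $\partial_vx=v$.

\begin{lemma}
\label{LEM:CONST}
Let $l\geq1$, $h\geq0$ and $c\in Q^{s-1+l-h}$. If $\rho(cx^{-l}B^h)=0$, then $c=0$.
\end{lemma}

\begin{proof}
Applying $\partial_v$ for all $v\in V$ gives $\rho(cx^{-l-1}B^{h+1})=0$. Repeat until $B^h=Q^h$, and use that the pairing is perfect.
\end{proof}

\begin{lemma}
\label{LEM:REG}
In a polynomial ring in $r$ variables over $\bK$ or $\bL$, let $g_0,\dots,g_l$ be forms, possibly zero, of degrees $1\leq\delta_0\leq\dots\leq\delta_l$. Assume that the quotient by $J=(g_0,\dots,g_l)$ is Artinian. Then $J$ contains a regular sequence of degrees $\delta_{l-r+1},\dots,\delta_l$. Hence the quotient vanishes in degrees greater than $\sum_{i>l-r}(\delta_i-1)$.
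\end{lemma}

\begin{proof}
We argue in any standard graded Cohen--Macaulay ring, by induction on its dimension $r$. Let $r>0$. The $g_i$ have no common projective zero, so $g=g_l+\sum_{i<l}a_ig_i$ is a nonzerodivisor for general forms $a_i$ of degree $\delta_l-\delta_i$. Now apply the induction hypothesis to $g_0,\dots,g_{l-1}$ modulo $g$.
\end{proof}

The next lemma is \cite[Proposition 4.1(a)]{BFP} for unequal degrees. It is the only place where $(\star)$ enters.

\begin{lemma}
\label{LEM:ANN}
Assume $(\star)$. Let $\eta\neq0$ be an element of $B^h_\bL$, or of $R^h_\bL$ with $h<N$. If $\eta U=0$ for a subspace $U\subseteq V_\bL$ of dimension $\kappa\geq1$, then
$$h\geq\max\{\kappa,\ (d-1)(\kappa-1)\}.$$
\end{lemma}

\begin{proof}
The case of $B$ reduces to that of $R$ on replacing $f$ by a power of degree greater than $h$. In the case of $R$, Gorenstein duality gives $(R_\bL/UR_\bL)^{N-h}\neq0$. Hence $\kappa\leq n$, and $N-h\leq\sum_{i\geq\kappa}(d_i-1)$ by Lemma \ref{LEM:REG}. This means $h\geq\sum_{i<\kappa}(d_i-1)$. The last sum is at least $\kappa$, and by $(\star)$ it is at least $\kappa(d-1)-(d-1)$.
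\end{proof}

\section{Gordan--Noether lines and their foci}
\label{SEC:2}

In this section $m$ is any integer and $\tau:Q^m\to\bK$ is any linear form. We keep the name $\tau$ after extending scalars.

\begin{definition}
A {\bf null vector} of $\tau$ is an element $y\in V_\bL\setminus\bL x$ such that $\tau(x^{m-2}yV)=0$.
\end{definition}

Fix a null vector $y$ and a variable $t$, and consider the line
$$\gamma=y+tx.$$
Since $\gamma=x(t+y/x)$, it is a unit of $Q\otimes_\bK\bL(t)$. We first observe that the ker-coker principle of \cite[Section 2]{BFP} does not require a positive exponent.

\begin{proposition}
\label{PROP:KC}
We have $\tau(x^{m-1-j}y^jV)=0$ for all $j\geq1$ if $m\leq1$, and for $1\leq j\leq m-1$ if $m\geq2$. Consequently $\tau(\gamma^{m-2}yV)=0$.
\end{proposition}

\begin{proof}
The case $j=1$ is the definition. Assume the identity for some $j\neq m-1$. Applying $\partial_v$, we get
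$$(m-1-j)\,\tau(x^{m-2-j}y^jvq)+j\,\tau(x^{m-1-j}y^{j-1}(\partial_vy)q)=0$$
for $v,q\in V$, and by linearity for $q\in V_\bL$. For $q=y$ the second term vanishes, and we obtain the identity for $j+1$. The last claim follows by expanding $\gamma^{m-2}$ in decreasing powers of $t$.
\end{proof}

We now measure how the family of lines $\gamma$ degenerates at $t=0$. Set
$$U=\bL y+\{\partial_vy\,|\,v\in V_\bL\},\qquad\kappa=\dim U.$$
Choose a complement $C$ of $\langle x,y\rangle$ in $V_\bL$. Let $D$ be the endomorphism of $C\simeq V_\bL/\langle x,y\rangle$ that sends $v\in C$ to the class of $\partial_vy$. Let $\mu\leq n-1$ be the algebraic multiplicity of $0$ as an eigenvalue of $D$.

Put $\cO=\bL[[t]]$ and $V_\cO=V\otimes_\bK\cO$. Let $T\subseteq V_\cO$ be the submodule generated by
$$y,\qquad tx,\qquad \partial_v\gamma=\partial_vy+tv\quad(v\in V_\bL).$$
If $v$ runs only through a basis of $C$, these vectors have determinant $t\det(t+D)$, up to a unit. So $T$ has colength at most $\mu+1$. Choose a basis $v_0,\dots,v_n$ of $V_\cO$ and integers $\epsilon_0\geq\dots\geq\epsilon_n\geq0$ such that the $t^{\epsilon_i}v_i$ form a basis of $T$. Put $\epsilon_i=0$ for $i>n$. Writing $a^+=\max\{a,0\}$, define
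$$E=\sum_i(\epsilon_i-1)^+,\qquad b=(d-1)E-(\epsilon_0-1)^+.$$

\begin{lemma}
\label{LEM:B}
The following hold:
\begin{enumerate}
\item[(a)] $b\leq(d-1)(\mu+\kappa-n)$;
\item[(b)] $b<\max\{1,\ (d-1)(\kappa-1)\}$;
\item[(c)] if $U+\bL x=V_\bL$, then $b=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $T$ in $V_\cO/tV_\cO$ is $U$, so exactly $n+1-\kappa$ of the $\epsilon_i$ are positive. Hence
$$E\leq(\mu+1)-(n+1-\kappa)=\mu+\kappa-n\leq\kappa-1,$$
which gives (a). If $E=0$ then $b=0$. If $E>0$ then $\epsilon_0\geq2$, so $b<(d-1)E$. This gives (b). In case (c) we have $tV_\cO\subseteq T+t^2V_\cO$, which forces $\epsilon_i\leq1$ for all $i$.
\end{proof}

For $j\geq1$ and $q\in B^j$, put
$$\Phi_j(q)=\tau(\gamma^{m-j}q)\in\bL((t)),$$
and extend $\Phi_j$ linearly over $\cO$. For $j\geq2$ let $o_j=\min_{q\in B^j}\ord_t\Phi_j(q)\in\mathbb Z\cup\{+\infty\}$. The following is our main estimate.

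\begin{proposition}
\label{PROP:POLE}
We have $o_j\geq m-j-b$ for all $j\geq2$ if $m\leq1$, and for $2\leq j\leq m$ if $m\geq2$.
\end{proposition}

\begin{proof}
Put $o_1=m-1$ by convention. Let $j\geq1$, with $j<m$ if $m\geq2$.

\smallskip
{\bf Step 1:} $\ord_t\Phi_{j+1}(\theta q)\geq o_j$ for all $\theta\in T$ and $q\in B^j$.

The module $T$ is generated by $\gamma$, $tx$ and the $\partial_v\gamma$, and we have
\begin{align*}
\Phi_j(q)&=\Phi_{j+1}(\gamma q),\\
t\partial_t\Phi_j(q)&=(m-j)\,\Phi_{j+1}(txq),\\
\partial_v\Phi_j(q)&=(m-j)\,\Phi_{j+1}((\partial_v\gamma)q).
\end{align*}
The operators $t\partial_t$ and $\partial_v$ do not lower the order in $t$. This proves the claim for $j\geq2$, because then $j\neq m$.

Let $j=1$. Proposition \ref{PROP:KC} gives $\Phi_2(yq)=0$, so $\Phi_2(txq)=\Phi_1(q)$. Therefore $t\partial_t\Phi_1(q)=(m-1)\Phi_1(q)$. Since $t\partial_t(\gamma^{m-2}\partial_v\gamma)=\partial_v(\gamma^{m-2}tx)$, the series $g=\Phi_2((\partial_v\gamma)q)$ satisfies
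$$t\partial_tg=\partial_v\Phi_2(txq)=\partial_v\Phi_1(q)=(m-1)g.$$
Thus $\Phi_1(q)$ and $g$ both lie in $\bL t^{m-1}$, as required.

\smallskip
{\bf Step 2:} $o_{j+1}\geq o_j-1-(\epsilon_{\lfloor j/(d-1)\rfloor}-1)^+$.

We may assume that $o_{j+1}$ is finite. The coefficient of $t^{o_{j+1}}$ in $\Phi_{j+1}$ is a nonzero linear form $\varphi$ on $B_\bL^{j+1}$. Let
$$K_\varphi=\{v\in V_\bL\,|\,\varphi(vB^j)=0\}.$$
Suppose that $t^\epsilon w\in T$, with $w\in V_\cO$ and $w(0)\notin K_\varphi$. Then $\Phi_{j+1}(t^\epsilon wq)$ has order exactly $\epsilon+o_{j+1}$ for some $q\in B^j$. By Step 1, $o_{j+1}\geq o_j-\epsilon$.

If $x\notin K_\varphi$, we apply this to $tx$ and we are done. Assume that $x\in K_\varphi$, and put $r=n+1-\dim K_\varphi$. The algebra $B_\bL/K_\varphi B_\bL$ is Artinian and nonzero in degree $j+1$. It is defined by forms of degree at most $d$ in $r$ variables. Lemma \ref{LEM:REG} gives $j+1\leq r(d-1)$, so $r-1\geq\lfloor j/(d-1)\rfloor$. The $n+2-r$ independent vectors $v_{r-1}(0),\dots,v_n(0)$ cannot all lie in $K_\varphi$. Hence we can take $w=v_i$ for some $i\geq r-1$, and $\epsilon=\epsilon_i\leq\epsilon_{\lfloor j/(d-1)\rfloor}$.

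\smallskip
Finally, add up the inequalities of Step 2. As $j$ runs through the positive integers, $\lfloor j/(d-1)\rfloor$ takes the value $0$ exactly $d-2$ times, and every positive value $d-1$ times. So $\sum_{j\geq1}(\epsilon_{\lfloor j/(d-1)\rfloor}-1)^+=b$, and the statement follows.
\end{proof}

\section{Lefschetz properties for complete intersections}
\label{SEC:3}

\subsection{The exponent $m=N$}

\begin{proposition}
\label{PROP:POS}
If $(\star)$ holds, then $R$ has $SLP_1$.
\end{proposition}

\begin{proof}
Let $\tau$ be the projection $Q^N=B^N\to R^N\simeq\bK$. Suppose that $x^{N-2}y=0$ in $R_\bL$, with $0\neq y\in V_\bL$. As $x^N\neq0$ in characteristic $0$, the element $y$ is a null vector of $\tau$. Proposition \ref{PROP:KC} gives $y^{N-1}=0$ in $R_\bL$. Let $a$ be such that $y^a\neq0=y^{a+1}$ in $R_\bL$. Then $1\leq a\leq N-2$.

At $t=0$ the form $\Phi_{N-a}$ is $q\mapsto\tau(y^aq)$, which is nonzero. So $o_{N-a}=0$, and Proposition \ref{PROP:POLE} gives $a\leq b$. On the other hand, differentiating $y^{a+1}=0$ gives $y^aU=0$. By Lemma \ref{LEM:ANN}, $a\geq\max\{1,(d-1)(\kappa-1)\}$. This contradicts Lemma \ref{LEM:B}(b).
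\end{proof}

\subsection{The exponents $m\leq1$}
\label{SUBSEC:NEG}

Let $m\leq1$, let $c\in B^{s-1-m}$ be a nonzerodivisor, and define $\tau:Q^m\to\bK$ by $\tau(q)=\rho(cq)$. Suppose that $y$ is a null vector of $\tau$, and put $z=y/x\in Q^0_\bL$.

For each eigenvalue $\alpha\in\bL$ of multiplication by $z$, let $e_\alpha\in\bL[z]$ be the idempotent of its generalized eigenspace. It corresponds to a union of connected components of $Z$. Hence $e_\alpha\in Q^0$, and $\partial_ve_\alpha=0$ for all $v$.

\begin{lemma}
\label{LEM:EIG}
If $m\leq0$, then $z$ is nilpotent. If $m=1$, then $\tau(\bL[z]\cdot V)=0$. In both cases $y_\alpha=y-\alpha x$ is a null vector for every eigenvalue $\alpha$.
\end{lemma}

\begin{proof}
By Proposition \ref{PROP:KC}, $\tau(x^{m-1}z^jV)=0$ for all $j\geq1$. If $\alpha\neq0$ is an eigenvalue, then $e_\alpha\in z\bL[z]$, so $\rho(ce_\alpha x^{m-1}V)=0$. For $m\leq0$ this contradicts Lemma \ref{LEM:CONST}. For $m=1$ we also have $\tau(V)=\rho(cV)=0$, because $cV\subseteq B^{s-1}$. The remaining claims follow.
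\end{proof}

\begin{proposition}
\label{PROP:NEG}
If $(\star)$ holds, then $\tau$ has no null vector.
\end{proposition}

\begin{proof}
Suppose that $y$ is one. Let $U_\alpha,\kappa_\alpha,D_\alpha,\mu_\alpha,b_\alpha$ be the objects attached to $y_\alpha$ in Section \ref{SEC:2}, using the same complement $C$ for all $\alpha$. From $\partial_vy_\alpha=\partial_vy-\alpha v-(\partial_v\alpha)x$ we get $D_\alpha=D-\alpha$. Therefore
\begin{equation}
\label{EQ:FOCI}
\sum_\alpha\mu_\alpha\leq n-1.
\end{equation}
Define $a_\alpha\geq0$ by $e_\alpha y_\alpha^{a_\alpha}\neq0=e_\alpha y_\alpha^{a_\alpha+1}$, and put $h=\sum_\alpha(a_\alpha+1)-1$.

\smallskip
{\bf Step 1:} $a_\alpha\leq b_\alpha$ for every $\alpha$.

Consider the line $\gamma=y_\alpha+tx$, and take $j\geq\max\{s,2\}$. Then $B^j=Q^j$. Since $\rho$ gives a perfect pairing and $c,x$ are units, $o_j$ is the order of $(t+z-\alpha)^{m-j}$ in $Q^0_\bL((t))$. We have
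$$e_\alpha(t+z-\alpha)^{m-j}=\sum_{l=0}^{a_\alpha}\binom{m-j}{l}t^{m-j-l}e_\alpha(z-\alpha)^l.$$
The last term is nonzero, because $m-j<0$. Hence $o_j\leq m-j-a_\alpha$, and Proposition \ref{PROP:POLE} gives the claim.

\smallskip
{\bf Step 2:} $h\geq\max\{\kappa_\alpha,\ (d-1)(\kappa_\alpha-1)\}$ for every $\alpha$.

Consider
$$\eta=y_\alpha^{a_\alpha}\prod_{\beta\neq\alpha}y_\beta^{a_\beta+1}\in B^h_\bL.$$
In $Q_\bL$ it is a unit times $e_\alpha y_\alpha^{a_\alpha}$, so it is nonzero. The relation $e_\alpha y_\alpha^{a_\alpha+1}=0$ and its derivatives give $\eta U_\alpha=0$. Now apply Lemma \ref{LEM:ANN}.

\smallskip
If there is only one eigenvalue $\alpha$, then $h=a_\alpha$, and Steps 1 and 2 contradict Lemma \ref{LEM:B}(b). So there are at least two eigenvalues, and $m=1$ by Lemma \ref{LEM:EIG}.

\smallskip
{\bf Step 3:} $\kappa_\beta\leq n-1$ for every $\beta$.

Take a point of $Z$ at which $e_\beta=1$. The form $y_\beta$ vanishes there. So does all of $U_\beta$, as the point is defined over $\bK$. Thus $x\notin U_\beta$.

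Suppose that $\kappa_\beta=n$. Then $U_\beta+\bL x=V_\bL$, so $a_\beta=0$ by Step 1 and Lemma \ref{LEM:B}(c). Thus $e_\beta y_\beta=0$, whence $e_\beta U_\beta=0$ and $e_\beta V_\bL=\bL e_\beta x$. The algebra $Q^0_\bL$ is generated by $V/x$, so $e_\beta Q^0_\bL=\bL e_\beta$ and $e_\beta Q^1_\bL=e_\beta V_\bL$. Lemma \ref{LEM:EIG} now gives $\rho(ce_\beta Q^1)=0$. This is impossible, since the pairing is perfect.

\smallskip
{\bf Step 4:} conclusion.

By Steps 1 and 3 and Lemma \ref{LEM:B}(a), every $\beta$ satisfies
$$a_\beta+1\leq(d-1)(\mu_\beta-1)+1=(d-1)\mu_\beta-(d-2).$$
Fix $\alpha$. Add these inequalities for $\beta\neq\alpha$ to $a_\alpha\leq(d-1)(\mu_\alpha+\kappa_\alpha-n)$. Using \eqref{EQ:FOCI}, we obtain
$$h\leq(d-1)(\kappa_\alpha-1)-(d-2).$$
This contradicts the first bound of Step 2 if $d=2$, and the second one if $d\geq3$.
\end{proof}

\subsection{Proof of Theorems A and B}

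The following reduction does not use $(\star)$.

\begin{lemma}
\label{LEM:RED}
Let $k\geq1$, $2i+k\leq N$ and $i+k\leq d_n+1$. Assume that $x^k:R^i_\bL\to R^{i+k}_\bL$ is not injective. Then $i+k=d_n+1$, and one of the forms $\tau$ of Subsection \ref{SUBSEC:NEG}, with $m=2-k$, has a null vector.
\end{lemma}

\begin{proof}
There is a relation $x^ku=fy$ in $B_\bL$, with $u\in B^i_\bL\setminus fB_\bL$. As $x$ is a nonzerodivisor, $y\neq0$. So its degree $j=i+k-d_n$ is $0$ or $1$. The inequality $2i+k\leq N$ reads $i+j\leq s-1$.

If $j=0$, then $fx^{-k}\in B^i_\bL$, and \eqref{EQ:CB} gives $\rho(fx^{-k}B^{s-1-i})=0$. This contradicts Lemma \ref{LEM:CONST}.

Hence $j=1$ and $i\leq s-2$. The nonzerodivisor $c=f\ell^{s-2-i}$ has degree $s-1-m$, and
$$\tau(x^{m-2}yV)=\rho(u\ell^{s-2-i}V)=0.$$
It remains to exclude $y\in\bL x$. For $k=1$ this would give $u\in\bL f$. For $k\geq2$ it would give $\rho(cx^{1-k}V)=0$, against Lemma \ref{LEM:CONST}.
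\end{proof}

\begin{proof}[Proof of Theorem B]
The case $i+k\leq d_n+1$ follows from Lemma \ref{LEM:RED} and Proposition \ref{PROP:NEG}. The case $i=1$ follows from Proposition \ref{PROP:POS}, and the case $i=0$ from $x^N\neq0$.

For $k=N-2i$, the inequality $i+k\leq d_n+1$ is equivalent to $i\geq s-2$. This gives the claim on $SLP_i$. By duality, the $WLP$ amounts to the injectivity of $x$ on $R^i_\bL$ for $2i+1\leq N$. If $d_n\geq s-3$, then $N\leq2d_n+2$, so all these $i$ satisfy $i\leq d_n$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\deg f\geq2$, then $(\star)$ holds and $s=4$. If $f$ is linear, the algebra is a complete intersection of four quadrics, so $(\star)$ holds and $s=3$. In both cases the ranges $i\leq1$ and $i\geq s-2$ of Theorem B cover all degrees.
\end{proof}

\begin{remark}
Condition $(\star)$ holds whenever $s\leq4$. So the same proof gives the $SLP$ for all complete intersections of degrees $(2,2,3,e)$ or $(3,3,e)$ with $e\geq3$, and of degrees $(2,4,e)$ with $e\geq4$.
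\end{remark}

\section{Complete intersections of codimension at most $5$}
\label{SEC:4}

Here we replace Proposition \ref{PROP:POLE} by the following classification. It is due to Gordan and Noether \cite{GN}; see also \cite{WdB} and \cite[Theorems 3.1 and 6.1]{dB}.

\begin{theorem}
\label{THM:GN5}
In characteristic $0$, let $F$ be a form of degree at least $2$ in at most five variables. Assume that $\det\Hess(F)=0$ and that the partial derivatives of $F$ are linearly independent. Then there are five variables, and in suitable linear coordinates $u_1,u_2,w_1,w_2,w_3$ we have
$$F=\sum_{j=0}^ah_j\Delta^j,\qquad\Delta=p_1w_1+p_2w_2+p_3w_3,\qquad h_j,p_l\in\bK[u_1,u_2],\quad h_a\neq0.$$
\end{theorem}

We will apply this to forms $F\in\bK[\xi_0,\dots,\xi_n]$, on which $S$ acts by $v\mapsto\partial_v$. Let $W\subset V$ be the span of the $\partial/\partial w_l$. Since the partial derivatives are independent, $a\geq1$ and the $p_l$ are linearly independent. Their span has a basis with three distinct leading monomials. So the products of $a$ of them span a space of dimension at least $2a+1$. Consequently
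\begin{equation}
\label{EQ:W}
\dim W=3,\qquad W^{a+1}F=0,\qquad\dim W^aF\geq2a+1.
\end{equation}

\begin{lemma}
\label{LEM:W}
Let $n=4$, let $W\subset V$ have dimension $3$, and let $a\geq1$. In $R$, and likewise in $B$, the elements of degree $a$ annihilated by $W$ form a space of dimension at most $a$.
\end{lemma}

\begin{proof}
As in Lemma \ref{LEM:ANN}, it suffices to treat $R$. The space is dual to $(R/WR)^{N-a}$. By Lemma \ref{LEM:REG}, $R/WR$ is a quotient of a complete intersection in two variables with socle degree $N'=d_3+d_4-2<N$. In degree $N-a$, the latter has dimension at most $(N'-N+a+1)^+\leq a$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose first that $SLP_1$ fails. Let $F=\tau(x^N)$, where $\tau:R^N\simeq\bK$. A form $q\in S$ kills $F$ if and only if it vanishes in $R$. Moreover $\Hess(F)$ is, up to a nonzero factor, the matrix of $x^{N-2}:R^1\to R^{N-1}$. So Theorem \ref{THM:GN5} applies, and \eqref{EQ:W} contradicts Lemma \ref{LEM:W}.

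By Lemma \ref{LEM:RED}, it remains to show that a form $\tau$ as in Subsection \ref{SUBSEC:NEG}, with $m\leq0$, has no null vector. Suppose that $y$ is one. Let $W_0\subset V$ be the space of linear forms vanishing at all points $P$ of the support of $Z$. By Lemma \ref{LEM:EIG}, $y\in(W_0)_\bL$. Normalize these points by $\ell(P)=1$, and put $\Pi=\prod_Px(P)\in\bK[\xi]$.

If $m<0$, let $\Psi=\tau(x^m)/m$. If $m=0$, let $\Psi=\tau(\log\nu)$, where $\nu$ is the unipotent element of $Q^0_\bL$ equal to $x/(x(P)\ell)$ on the component supported at $P$. In both cases $\Psi$ is a homogeneous rational function whose denominator divides a power of $\Pi$, and
$$\partial_w\Psi=\tau(x^{m-1}w),\qquad\partial_w\Pi=0\qquad\mbox{for }w\in W_0.$$
For large $M$, the function $F=\Pi^M\Psi$ is a form of degree at least $2$ divisible by $\Pi$. For $j\geq1$ and $q\in W_0^j\subset S^j$, the derivative $qF$ is a nonzero constant times $\Pi^M\tau(x^{m-j}q)$. By Lemma \ref{LEM:CONST},
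\begin{equation}
\label{EQ:FAITH}
qF=0\quad\Longleftrightarrow\quad q=0\mbox{ in }B\qquad(q\in W_0^j).
\end{equation}
Moreover $y$ lies in the kernel of $\Hess(F)$, because for all $v\in V$
$$\Hess(F)(v,y)=\partial_v(\Pi^M)\,\tau(x^{m-1}y)+(m-1)\,\Pi^M\tau(x^{m-2}yv)=0.$$

Let $V_F=\{v\in V\,|\,\partial_vF=0\}$. If $\dim V/V_F\leq4$, then Theorem \ref{THM:GN5}, applied to $F$ as a form on $V/V_F$, shows that the kernel of $\Hess(F)$ is $(V_F)_\bL$. Then $y\in(V_F\cap W_0)_\bL$, which is zero by \eqref{EQ:FAITH}. This is absurd. So $n=4$, $V_F=0$, and $F$ is as in Theorem \ref{THM:GN5}.

No linear factor of $F$ involves the $w_l$. Indeed, its part in the $w_l$ would be proportional to $\Delta$ over $\bK(u_1,u_2)$, whereas the $p_l$ are linearly independent over $\bK$. Applied to the factors $x(P)$, this gives $W\subseteq W_0$. Now \eqref{EQ:W} and \eqref{EQ:FAITH} contradict Lemma \ref{LEM:W} for $B$.
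\end{proof}

\section{Gordan--Noether in positive characteristic}
\label{SEC:5}

In this section $\bK$ is algebraically closed of characteristic $p>0$. Projective biduality, which is used in \cite{BFP}, can now fail. So can the Jacobian criterion for algebraic dependence, which is the starting point of \cite{GN}. We obtain the algebraic dependence from the ker-coker principle instead. After that we follow the classical argument with invariants of a quasi-translation (see \cite{GN,dB}).

\begin{proof}[Proof of Theorem D(a)]
Assume that $p\geq N$, and let $R$ be a SAGA with socle degree $N$. Let $x_0,\dots,x_n$ be a basis of $V=R^1$, with $n\leq3$, and fix $\tau:R^N\simeq\bK$. Put $x=\sum\xi_ix_i$ and $g_i=\tau(x^{N-1}x_i)$. Since $N-1<p$, the $(N-1)$-th powers of linear forms span $R^{N-1}$. So the $g_i$ are linearly independent. Their Jacobian matrix is the symmetric matrix
$$H=(N-1)\bigl(\tau(x^{N-2}x_ix_j)\bigr)_{i,j}.$$
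Suppose that $SLP_1$ fails, so that $\det H=0$.

\smallskip
{\bf Step 1:} there is an invariant vector in the kernel of $H$.

Let $y\in\bK(\xi)^{n+1}$ be any vector with $Hy=0$. The induction in Proposition \ref{PROP:KC}, with $m=N$, divides only by $1,\dots,N-2$. Hence it is valid in $R$, and gives
\begin{equation}
\label{EQ:GGN}
g_i(\xi+ty)=g_i(\xi)\qquad\mbox{for all }i.
\end{equation}
So the general fibre of $g=(g_0,\dots,g_n)$ contains a line, and the $g_i$ are algebraically dependent. Let $G$ be a nonzero homogeneous relation of least degree. It is not a $p$-th power, so $\nabla G\neq0$. By minimality, $(\nabla G)(g)\neq0$. Dividing this vector by the greatest common divisor of its entries, we obtain a vector $y$ of coprime forms of equal degree. The chain rule gives $Hy=0$, and Euler's formula then gives $\sum y_ig_i=0$. In particular, $y$ is not constant.

Call $P\in\bK[\xi]$ invariant if $P(\xi+ty(\xi))=P(\xi)$. Factors of a nonzero invariant are invariant, since degrees in $t$ add. By \eqref{EQ:GGN} the entries of $(\nabla G)(g)$ are invariant, hence so are the $y_i$. If $P$ is an invariant form of positive degree, the coefficient of $t^{\deg P}$ shows that $P(y(\xi))=0$.

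\smallskip
{\bf Step 2:} the closure $Y$ of the image of $y:\bP^n\dashrightarrow\bP^n$ is a line.

By Step 1, $Y$ is not a point and lies in the base locus $\Sigma$ of $y$. As $\Sigma$ has codimension at least $2$, we get that $n=3$ and $Y$ is a curve.

For general $q\in Y$, let $F_q$ be an irreducible surface in the closure of the fibre over $q$. Its equation divides a nonzero linear combination of the $y_i$, so it is invariant. Hence $F_q$ contains $Y$ and is a cone with vertex $q$. For general $q\neq q'$, the line through $q$ and $q'$ therefore lies in $F_q\cap F_{q'}\subseteq\Sigma$. Since $\dim\Sigma\leq1$, the curve $Y$ is a line.

\smallskip
{\bf Step 3:} conclusion.

Choose the basis so that $y=(y_0,y_1,0,0)$. Then $y_0\,dg_0+y_1\,dg_1=0$ and $y_0g_0+y_1g_1=0$. It follows that $d(g_0/g_1)=0$, so $g_0/g_1$ is a $p$-th power in $\bK(\xi)$. As $\deg g_i<p$, it is constant. This contradicts the linear independence of the $g_i$.

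\smallskip
Conversely, assume that $p<N$. Write $N-1=lp+r$ with $l\geq1$ and $0\leq r<p$. Since $r+2\leq3(p-1)$, there are integers $0\leq a_1,a_2,a_3\leq p-1$ with sum $r+2$. The SAGA
$$\bK[x_0,\dots,x_3]/(x_0^{lp},x_1^{a_1+1},x_2^{a_2+1},x_3^{a_3+1})$$
has socle degree $N$. Every linear form $x$ in it satisfies $x^{lp}=0$, hence $x^{N-2}\cdot x=0$. So $SLP_1$ fails.
\end{proof}

\begin{proof}[Proof of Theorem D(b)]
Let $p>N$, and let $F$ be a form of degree $N$ in $n+1\leq4$ variables that does not define a cone. Since $N!$ is invertible, its partial derivatives are linearly independent. Its apolar algebra is then a SAGA of codimension $n+1$ and socle degree $N$. As in \cite[Section 3]{BFP}, the matrix of $x^{N-2}$ in degree $1$ is $(N-2)!\Hess(F)$. By part (a), the Hessian of $F$ does not vanish.

If $p\leq N$, take $F=\xi_0^{N-p}(\xi_0^{p-1}\xi_1+\xi_2^p)$. Its Hessian vanishes, because $\partial F/\partial\xi_2=0$. The plane curve $V(F)$ has an irreducible component of degree $p\geq2$, so it is not a cone.
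\end{proof}

\begin{thebibliography}{BMMN26}

\bibitem[AR19]{AR} A. Alzati and R. Re, \emph{Complete intersections of quadrics and the weak Lefschetz property}, Collect. Math. 70 (2019); arXiv:1802.06253.

\bibitem[BMMN26]{BMMN} M. Boij, J. Migliore, R. M. Mir\'o-Roig and U. Nagel, \emph{Lefschetz properties of complete intersections and maximal variation of hyperplane sections}, arXiv:2610.25521.

\bibitem[dB15]{dB} M. de Bondt, \emph{Quasi-translations and singular Hessians}, arXiv:1501.05168.

\bibitem[BF22]{BF} D. Bricalli and F. F. Favale, \emph{Lefschetz properties for jacobian rings of cubic fourfolds and other Artinian algebras}, arXiv:2204.09361.

\bibitem[BFP22]{BFP} D. Bricalli, F. F. Favale and G. P. Pirola, \emph{A theorem of Gordan and Noether via Gorenstein rings}, Selecta Math. 29 (2023). Numbering refers to the arXiv version of January 2022.

\bibitem[BH98]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

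\bibitem[DL99]{DL} J. Denef and F. Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. 135 (1999), 201--232.

\bibitem[DIN25]{DIN} A. Dimca, G. Ilardi and A. Nasrollah Nejad, \emph{On strong Lefschetz property of 0-dimensional complete intersections and Veronese varieties}, arXiv:2504.14999.

\bibitem[GN76]{GN} P. Gordan and M. Noether, \emph{Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet}, Math. Ann. 10 (1876), 547--568.

\bibitem[H+13]{bookLef} T. Harima, T. Maeno, H. Morita, Y. Numata, A. Wachi and J. Watanabe, \emph{The Lefschetz properties}, Lecture Notes in Math. 2080, Springer, 2013.

\bibitem[HMNW03]{HMNW} T. Harima, J. Migliore, U. Nagel and J. Watanabe, \emph{The weak and strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra 262 (2003), 99--126.

\bibitem[MM03]{MM} J. Migliore and R. M. Mir\'o-Roig, \emph{Ideals of general forms and the ubiquity of the weak Lefschetz property}, J. Pure Appl. Algebra 182 (2003), 79--107.

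\bibitem[Wa98]{Wa} J. Watanabe, \emph{A note on complete intersections of height three}, Proc. Amer. Math. Soc. 126 (1998), 3161--3168.

\bibitem[WdB20]{WdB} J. Watanabe and M. de Bondt, \emph{On the theory of Gordan--Noether on homogeneous forms with zero Hessian (improved version)}, Springer Proc. Math. Stat. 319 (2020), 73--107.

\end{thebibliography}

\end{document}
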